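\documentclass{elsart}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Exact Multifractal Spectra of the Cloud Base in a Gaussian Humidity Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cloud base is modeled as the lowest saturated level of a monofractal Gaussian field with Hurst exponents $a$ in time and $b$ in height. We prove that almost every overcast record is multi-affine and intermittent, and we find its scaling functions exactly. The structure functions have exponents $\min(qa/b,a)$, and the generalized dimensions equal $1-a$ for $q\ge b$. The times with roughness exponent $\gamma\in[0,a/b]$ form a set of Hausdorff dimension $h(\gamma)=1-a+b\gamma$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A ceilometer reports the height of the lowest cloud above it, and the resulting cloud base height profile (CBHP) is a very irregular function of time. Ivanova et al.\ \cite{source} estimated the functions $D(q)$ and $h(\gamma)$ of one record and concluded that it is multi-affine. They had to assume power-law scaling, ergodicity and the Legendre formula for $h(\gamma)$, and they left open the link between these exponents and the physics of the cloud. The subsequent studies \cite{case,kitova} are also empirical.

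For other rough profiles, overhangs are a known source of multi-affinity. Mitchell \cite{mitchell} inserted finitely many jumps into a self-affine profile and obtained $qH(q)=1$ at large $q$. Percolation fronts have been treated by scaling arguments and simulation \cite{asik,hansen}. Jaffard \cite{jaffard} proved that the independent jumps of a L\'evy process give a linear singularity spectrum.

In this report no jumps or cascades are put in by hand. We take the lowest zero of a continuous Gaussian supersaturation field and derive every scaling function considered in \cite{source} from the two Hurst exponents of that field. The power laws, their validity for a single realization and the Legendre formula are all proved. To our knowledge these spectra have not been obtained before. The result is a theorem about a model, and no new data are analyzed.

\section{Multi-affinity and Intermittency of the Lowest Crossing}

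\subsection{Model and scaling functions}

Time $t$ and height $z$ are scaled to $[0,1]$. Fix $0<a,b<1$. As in statistical cloud schemes \cite{sd}, the supersaturation is Gaussian, $s=\bar s+\varphi$. The mean $\bar s$ is any function with
$|\bar s(t,z)-\bar s(t',z')|\le C(|t-t'|^a+|z-z'|^b)$,
so it may contain layers and a diurnal cycle. The fluctuation $\varphi$ is a continuous, centered, stationary Gaussian field on $\mathbb R^2$ whose spectral density satisfies
\begin{equation}\label{spec}
c\le f(k_1,k_2)\,(1+|k_1|^a+|k_2|^b)^{Q}\le C,\qquad Q=2+1/a+1/b .
\end{equation}
Here and below $c,C$ are positive constants. The one-dimensional spectra of $\varphi$ decay as $|k_1|^{-1-2a}$ and $|k_2|^{-1-2b}$, so its cuts are monofractal. Under Taylor's hypothesis, isotropic turbulence corresponds to $a=b=1/3$, and the stratified scaling of \cite{lilley} to $a=1/3$, $b=3/5$.

The cloud base is
\[
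y(t)=\inf\{z\in[0,1]:\ s(t,z)\ge0\},\qquad \inf\emptyset=1 .
\]
Let $\Omega_v$ be the event that $s(t,0)\le-v$ and $\max_z s(t,z)\ge v$ for all $t\in[0,1]$. Then $\Omega=\bigcup_{v>0}\Omega_v$ is the event that the sky stays overcast without fog. Its probability tends to one, for example, if $\bar s=\Gamma(z-1/2)$ and $\Gamma\to\infty$.

We use the time averages of \cite{source,davis}. Sample $y$ at $t_i=i/N$, put $\tau=r/N$, and let $\langle\cdot\rangle$ be the average over $l=0,\dots,N-r$. The structure functions are
$c_q(\tau)=\langle|y(t_{l+r})-y(t_l)|^q\rangle$.
The moments of the singular measure are
\[
\chi_q(\tau)=\frac{\langle V_l^q\rangle}{[r\,c_1(1/N)]^q},\qquad
V_l=\sum_{i=l}^{l+r-1}|y(t_{i+1})-y(t_i)| .
\]
Let $N_\gamma(\tau)$ count the increments $|y((i+1)\tau)-y(i\tau)|$ that are at least $\tau^\gamma$. The \emph{oscillation} of $y$ on an interval is $\sup y-\inf y$ there, and the \emph{local roughness exponent} is
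\[
\gamma(t)=\liminf_{x\to0}\frac{\log\mathrm{osc}(y;[t-x,t+x]\cap[0,1])}{\log x}.
\]

\begin{thm}\label{main}
Almost surely on $\Omega$ the following hold for all $q>0$ and $0<\kappa<1$. The terms $o(1)$ vanish as $N\to\infty$, uniformly in $1\le r\le N^{1-\kappa}$.

(i) $c_q(\tau)=\tau^{qH(q)+o(1)}$, where
\[
H(q)=\min(a/b,\ a/q).
\]

(ii) $\chi_q(\tau)=\tau^{-K(q)+o(1)}$, where $K(q)=qa-qH(q)$. Thus the generalized dimensions $D(q)=1-K(q)/(q-1)$, extended by continuity to $q=1$, are
\[
D(q)=1-\frac{a(1-b)\,q}{b\,(1-q)}\quad(q\le b),\qquad D(q)=1-a\quad(q\ge b).
\]

(iii) Put
\[
h(\gamma)=1-a+b\gamma=\min_{q>0}\,[1+q\gamma-qH(q)],\qquad 0\le\gamma\le a/b .
\]
Then $N_\gamma(\tau)=\tau^{-h(\gamma)+o(1)}$ for $0<\gamma\le a/b$. Moreover $\gamma(t)\in[0,a/b]$ at every $t$, and for every $\gamma\in[0,a/b]$ the set $\{t:\gamma(t)=\gamma\}$ has Hausdorff dimension $h(\gamma)$.
\end{thm}

All three parts follow from one counting law. A \emph{run} is a sequence of $n$ adjacent closed intervals in $[0,1]$, called \emph{steps}, of a common length $\delta$. Let $\mathcal N(\ell)$ count the steps across which $y$ changes by at least $\ell$ in absolute value. Let $\mathcal N^*(\ell)\ge\mathcal N(\ell)$ count those on which it oscillates by at least $\ell$.

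\begin{prop}\label{count}
Almost surely on $\Omega$, for all $\epsilon,\kappa>0$ and all sufficiently large $N$, every run with endpoints in $N^{-1}\mathbb Z$ and $\delta\le N^{-\kappa}$ satisfies, for all $\ell\in[\delta^{a/b},1]$,
\begin{eqnarray}
\mathcal N^*(\ell)&\le&\delta^{-\epsilon}\,(n^{1-a}+n\delta^a\ell^{-b}),\label{U}\\
\mathcal N(\ell)&\ge&\delta^{\epsilon}\,n\delta^a\ell^{-b}
\qquad\mbox{if }\ \ell\le\delta^\epsilon(n\delta)^{a/b}.\label{L}
\end{eqnarray}
\end{prop}

The proposition is proved in Section 3. We first deduce the theorem from it. Write $\zeta(q)=\min(qa/b,a)$, and let $X\lesssim Y$ mean $X\le N^{o(1)}Y$.

\subsection{Structure functions}

The windows $[t_l,t_{l+r}]$ split into $r$ runs of step $\tau$, each with between $1/(2\tau)$ and $1/\tau$ steps. Let $\omega_l$ be the oscillation of $y$ on the $l$-th window. By (\ref{U}), the fraction of windows with $\omega_l\ge\ell$ is $\lesssim\tau^a\ell^{-b}$ for $\ell\ge\tau^{a/b}$. Summing over $\ell=2^j\tau^{a/b}\le1$, $j\ge0$, gives
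\begin{equation}\label{osc}
c_q(\tau)\le\langle\omega_l^q\rangle\lesssim\tau^{qa/b}+\sum_\ell\tau^a\ell^{q-b}\lesssim\tau^{\zeta(q)} .
\end{equation}
By (\ref{L}), $c_q(\tau)\ge\tau^{a+\epsilon}\ell^{q-b}$ for $\tau^{a/b}\le\ell\le\tau^{2\epsilon}$. Taking the two extreme values of $\ell$ and letting $\epsilon\to0$ proves (i). The choice $\ell=\tau^\gamma$ in (\ref{U}) and (\ref{L}) gives the claim about $N_\gamma$.

\subsection{Singular measure}

Here $\delta=1/N$. Since $b<1$, part (i) gives $c_1(\delta)=\delta^{a+o(1)}$. It therefore suffices to show that
\begin{equation}\label{V}
\langle V_l^q\rangle=N^{o(1)}\,r^{q(1-a)}\,\tau^{\zeta(q)} .
\end{equation}
Increments below $\delta^{a/b}$ contribute at most $r\delta^{a/b}\le r^{1-a}\tau^{a/b}$ to $V_l$. Group the others dyadically, up to the size $\omega_l$, and apply (\ref{U}) inside the window. As $r\delta^a=r^{1-a}\tau^a$, we get
\[
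V_l\lesssim r^{1-a}(\tau^{a/b}+\omega_l+\tau^a\omega_l^{1-b})
\le3r^{1-a}\max(\omega_l,\tau^{a/b}).
\]
With (\ref{osc}) this gives the upper bound in (\ref{V}).

For the lower bound let first $q\le b$. If $r^{a/b}\ge\delta^{-\epsilon}$, then (\ref{L}) with $\ell=\delta^\epsilon\tau^{a/b}$ gives $V_l\ge\delta^{2\epsilon}r^{1-a}\tau^{a/b}$ in every window. Otherwise $r=N^{O(\epsilon)}$. We then use $V_l\ge|y(t_{l+1})-y(t_l)|$ and apply (\ref{L}) with $\ell=\delta^{a/b}$ to the first half of the record, which gives $\langle V_l^q\rangle\gtrsim\delta^{qa/b}$. In both cases the lower bound holds up to a factor $N^{O(\epsilon)}$, and $\epsilon$ is arbitrary.

Next let $q=1$. Each step in the middle half of the record lies in $r$ windows. So (\ref{L}) with $\ell=\delta^{2\epsilon}$, $\epsilon\to0$, gives $\langle V_l\rangle\gtrsim r\delta^a=r^{1-a}\tau^a$.

For any other $q>b$, choose $q'\in\{b,2\}$ and $\theta\in(0,1)$ with $\theta q+(1-\theta)q'=1$. H\"older's inequality gives
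$\langle V_l\rangle\le\langle V_l^q\rangle^\theta\langle V_l^{q'}\rangle^{1-\theta}$.
Since $\zeta=a$ on $[b,\infty)$, the lower bound at $1$ and the upper bound at $q'$ give the lower bound at $q$. This proves (ii).

\subsection{Local roughness exponents}

We now use dyadic steps, $\delta=1/N=2^{-j}$. For the given realization, a diagonal choice yields a positive function $\epsilon(\delta)$, decreasing to $0$ as $\delta\downarrow0$, with which (\ref{U}) and (\ref{L}) hold for all small $\delta$.

Take $\delta$ of order $x^2$ in (\ref{L}). It shows that every interval of length $x$ contains an increment of size at least $x^{a/b+o(1)}$. Hence $0\le\gamma(t)\le a/b$ everywhere.

If $\gamma(t)<\gamma'<a/b$, then for infinitely many $\delta$ the point $t$ is within $\delta$ of a step with oscillation at least $\delta^{\gamma'}$. By (\ref{U}) there are at most $\delta^{-h(\gamma')-o(1)}$ such steps. These coverings give
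\begin{equation}\label{dim}
\dim\{t:\gamma(t)\le\gamma\}\le h(\gamma),\qquad0\le\gamma\le a/b,
\end{equation}
the case $\gamma=a/b$ being trivial.

For the lower bound fix $\gamma$ and write $h=h(\gamma)$. Start from a small dyadic $\delta_0$ and set
\[
\epsilon_j=\epsilon(\delta_j),\qquad
\delta_j=\delta_{j-1}^{\lceil\epsilon_{j-1}^{-1/2}\rceil},\qquad
\ell_j=\min(\delta_j^\gamma,\ \delta_j^{\epsilon_j}\delta_{j-1}^{a/b})\ge\delta_j^{a/b}.
\]
As $j\to\infty$ we have $\delta_{j-1}=\delta_j^{o(1)}$, $\delta_j^{\epsilon_j}=\delta_{j-1}^{o(1)}$ and $\ell_j=\delta_j^{\gamma+o(1)}$. Also $\ell_j^b=\delta_{j-1}^a\delta_j^{e_j}$ with $0\le e_j\to b\gamma$.

Give mass one to a step of length $\delta_0$. Inside each retained step of length $\delta_{j-1}$, retain the steps of length $\delta_j$ with increment at least $\ell_j$, and share the mass equally among them. Put $P_j=\delta_j^{a-1}\ell_j^{-b}=\delta_j^{-h+o(1)}$. By (\ref{L}) each retained step has at least $\delta_j^{\epsilon_j}\delta_{j-1}P_j>0$ children. We obtain a probability measure $\mu$ carried by points with $\gamma(t)\le\gamma$. The largest mass $\mu_j$ in generation $j$ obeys
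\[
\mu_j\le\mu_{j-1}/(\delta_j^{\epsilon_j}\delta_{j-1}P_j)\le\delta_j^{h-o(1)} .
\]
Let $I$ be an interval of length $x\in[\delta_j,\delta_{j-1}]$, and put $X=x/\delta_{j-1}\in[\delta_j,1]$. By (\ref{U}), $I$ meets at most $3\delta_j^{-\epsilon_j}[(x/\delta_j)^{1-a}+xP_j]$ retained steps of generation $j$. Therefore
\begin{eqnarray*}
\mu(I)&\le&3\delta_j^{-2\epsilon_j}\mu_{j-1}\,(X^{1-a}\delta_j^{e_j}+X)\\
&\le&\delta_{j-1}^{h-o(1)}(X^{1-a+e_j}+X)\ \le\ x^{h-o(1)},
\end{eqnarray*}
where we used $h\le1$. Thus $\mu$ vanishes on every set of dimension less than $h$. By (\ref{dim}) it vanishes on $\{\gamma(t)<\gamma\}$, which is a countable union of such sets. So $\mu$ is carried by $\{\gamma(t)=\gamma\}$, and this set has dimension $h$. This completes the proof of (iii).

\section{Jump Statistics}

We now prove Proposition \ref{count}. Fix $\epsilon,v>0$ and put $\Lambda=\delta^{-\alpha}$, where $\alpha>0$ is small in terms of $a,b,\epsilon$. The step $\delta$ is always taken sufficiently small. A statement holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(\delta^p)$ for every $p$, uniformly in the run and in the scales involved. This property survives intersections of polynomially many events.

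It is enough to prove, for one run and one $\ell$, that w.o.p.\ (\ref{U}) holds and $\Omega_v$ implies (\ref{L}). Indeed, there are $O(N^3)$ runs, and by monotonicity only the values $\ell=2^j\delta^{a/b}$ need be considered, with $\epsilon/2$ in place of $\epsilon$. The Borel--Cantelli lemma, applied for countably many $\epsilon,\kappa,v$, then gives the proposition.

Let $\mathcal F_t$ be the $\sigma$-field generated by $\varphi(t',z)$ for $t'\le t$ and all $z$. Define
\[
M_t(z)=\max_{0\le z'\le z}s(t,z'),\qquad
y^u(t)=\inf\{z\in[0,1]:s(t,z)\ge u\},
\]
so that $y=y^0$. We write $G$ for the event that, throughout the unit square,
\begin{equation}\label{G}
|s(t,z)-s(t',z')|\le\Lambda\max(|t-t'|^a,|z-z'|^b,\delta^a).
\end{equation}
By (\ref{spec}), the increments of $\varphi$ divided by this maximum have bounded variance. Their expected supremum is $O(\sqrt{\log(1/\delta)})$ by Dudley's entropy bound. Gaussian concentration \cite{adler} then gives $P(G^c)\le\exp(-c\Lambda^2)$, so $G$ holds w.o.p.

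\subsection{Independent bumps and near misses}

Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals $1$ on $[0,2]$ and is supported in $(-1,3)$.

\begin{lem}\label{bump}
There is a constant $\sigma>0$ with the following property. Let $0<L\le1$ and $\lambda\ge L^{a/b}$. Take a time $t_*$ and finitely many heights $z_j$ at least $4\lambda$ apart, and put
\[
g_j(t,z)=\psi\Big(\frac{t-t_*}{L}\Big)\psi\Big(\frac{z-z_j}{\lambda}\Big),\qquad
A=\sigma L^a\,(L^{a/b}/\lambda)^{1/2}.
\]
Then $\varphi$ has the law of $\varphi'+A\sum_j\xi_jg_j$, where the $\xi_j$ are independent standard normal variables, independent of a continuous Gaussian field $\varphi'$.
\end{lem}

\begin{pf}
By (\ref{spec}), $1/f\le CL^{-aQ}(1+L^2k_1^2+\lambda^2k_2^2)^{\lceil Q\rceil}$. Let $g=\sum x_jg_j$. The weight is a polynomial and the $g_j$ have disjoint supports, so Plancherel's theorem gives
\[
\int|\hat g|^2/f\le CL^{-aQ}L\lambda\sum x_j^2=C\sigma^2A^{-2}\sum x_j^2 .
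\]
For a finitely supported signed measure $\nu$, the Cauchy--Schwarz inequality gives
$(\int g\,d\nu)^2\le C(\int|\hat g|^2/f)\,\mathrm{Var}\int\varphi\,d\nu$.
Choose $x_j=\int g_j\,d\nu$. For small $\sigma$ we find
$A^2\sum_j(\int g_j\,d\nu)^2\le\mathrm{Var}\int\varphi\,d\nu$.
Hence the covariance of $\varphi$ minus that of $A\sum\xi_jg_j$ is the covariance of a Gaussian field $\varphi'$. Its increment variances are at most those of $\varphi$, so it has a continuous version. \qed
\end{pf}

The bumps vanish for $t\le t_*-L$. In this representation, therefore, $\varphi'$ determines $\mathcal F_{t_*-L}$.

The next estimate is akin to the anti-concentration inequalities for Gaussian maxima \cite{cck}. It is conditional on the past and covers all heights of a grid at once.

\begin{lem}\label{miss}
Let $t\in[0,1]$, $0<L\le1$, $\lambda=L^{a/b}$ and $\eta>0$, and let $u$ be $\mathcal F_{t-L}$-measurable. Given $\mathcal F_{t-L}$, the probability that $|M_t(z)-u|\le\eta$ for some $z\in\lambda\mathbb Z\cap(0,1]$ is at most $C\eta L^{-a}[1+\log(1/L)]$.
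\end{lem}

\begin{pf}
Let $X_j$ be the maximum of $s(t,\cdot)$ on $[j\lambda,(j+1)\lambda]$, for $0\le j<\lfloor1/\lambda\rfloor$. On the event in question, the first $j$ with $X_j\ge u-\eta$ has $X_j\le u+\eta$.

Fix the residue class of this $j$ modulo 4. Apply Lemma \ref{bump} with $t_*=t$ and $z_j=j\lambda$ for all indices in the class, and condition on $\varphi'$. For these indices $X_j=X_j'+\sigma L^a\xi_j$ with $X_j'$ fixed. Put $\theta_j=(u-\eta-X_j')/(\sigma L^a)$ and $x=2\eta/(\sigma L^a)$. The probability to be bounded is at most
\[
\sum_jP(\theta_j\le\xi_j\le\theta_j+x)\prod_{i<j}P(\xi_i<\theta_i),
\]
with $i,j$ in the class. By the Mills ratio bound, the normal density at any $\theta$ is at most $(1+B)P(\xi\ge\theta)+\exp(-B^2/2)$, for every $B\ge0$. Taking $B^2=2\log(1/\lambda)$ gives
\[
P(\theta_j\le\xi_j\le\theta_j+x)\le x\,[(1+B)P(\xi_j\ge\theta_j)+\lambda].
\]
The events that $j$ is the first index with $\xi_j\ge\theta_j$ are disjoint. So the sum is at most $x(2+B)$. Adding the four classes finishes the proof. \qed
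\end{pf}

\subsection{The upper bound}

Put $W_t(u,\eta)=y^{u+\eta}(t)-y^{u-\eta}(t)$. We count its large values by the moment method familiar from Gaussian local times \cite{berman}.

\begin{lem}\label{width}
Fix $u\in\mathbb R$, $\eta>0$, $\ell\in[\delta^{a/b},1]$, and $n$ times in $[0,1]$ with equal spacing $L\ge\delta$. W.o.p.\ the number $Z$ of these times at which $W_t(u,\eta)\ge\ell$ satisfies
\[
Z\le\Lambda\,[1+\eta\,(n^{1-a}L^{-a}+n\ell^{-b})].
\]
\end{lem}

\begin{pf}
At heights strictly between $y^{u-\eta}(t)$ and $y^{u+\eta}(t)$ we have $|M_t-u|\le\eta$. If $W_t\ge\ell$, these heights include a point of every grid of mesh at most $\ell/2$. Lemma \ref{miss}, with time scale $\min(jL,(\ell/2)^{b/a})$, gives
\[
P(W_t\ge\ell\mid\mathcal F_{t-jL})\le C\eta\,[(jL)^{-a}+\ell^{-b}]\log(1/\delta),\qquad j\ge1 .
\]
Let $B$ be the sum of the right-hand side over $j=1,\dots,n$. Since $a<1$, we have $B\le C\eta(n^{1-a}L^{-a}+n\ell^{-b})\log(1/\delta)$. Condition successively on the past at each time of an increasing $p$-tuple, and sum over the gaps. This gives $E{Z\choose p}\le B^p$, and hence $P(Z\ge x)\le(pB/x)^p$ for $x\ge p$. Take $x=\Lambda^{1/2}(1+B)$ and $p$ arbitrarily large. \qed
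\end{pf}

From now on the steps of the run are denoted by $[t_i,t_{i+1}]$. Let $\eta=2\Lambda\delta^a$. On $G$, for $t\in[t_i,t_{i+1}]$ and $|u-u'|\le\delta^a$,
\[
y^{u'-\eta}(t_i)\le y^u(t)\le y^{u'+\eta}(t_i).
\]
Apply Lemma \ref{width} with $L=\delta$ to each level $u'\in\delta^a\mathbb Z\cap[0,1]$. W.o.p., simultaneously for all $u\in[0,1]$,
\begin{equation}\label{Uu}
\#\{i:\ \mathrm{osc}(y^u;[t_i,t_{i+1}])\ge\ell\}\le3\Lambda^2(n^{1-a}+n\delta^a\ell^{-b}).
\end{equation}
The case $u=0$ gives (\ref{U}).

\subsection{The lower bound}

We first find many jumps of $y^u$ on average over small levels $u$, and then use a single bump to move them to the level $u=0$.

Assume $\delta^{a/b}\le\ell\le\delta^\epsilon(n\delta)^{a/b}$. Define in turn
\[
\lambda^b=\Lambda^2\ell^b,\quad m=\lceil\Lambda^{2/(1-b)}\rceil,\quad
w=4\Lambda(6m\lambda)^b,\quad L=k\delta,\quad R^b=\Lambda^3L^a,
\]
where $k$ is the least integer with $L^a\ge\Lambda^{2/b}w$. In particular $k\ge\Lambda$. The quantities $\lambda^b,w,L^a,R^b$ all lie between $\ell^b$ and $\Lambda^{C_0}\ell^b$, where $C_0$ depends only on $a$ and $b$. For small $\alpha$ they are therefore at most $\delta^{b\epsilon/2}$, and the run contains
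\[
n'=\lfloor n/(2k)\rfloor\ge\delta^{-b\epsilon/(2a)}
\]
consecutive \emph{blocks} $[T,T+2L]$. By decreasing $\alpha$ we can make $n'$ exceed any fixed power of $\Lambda$.

\emph{Step 1: the running maximum has flat stretches.}
We claim that w.o.p., for every $t_i$, every interval of length $6m\lambda$ in $[0,1]$ contains an interval of length $3\ell$ on which $M_{t_i}$ is constant.

Fix $t=t_i$ and an interval $[z_0,z_0+4m\lambda]\subset[0,1]$ with $z_0\in\lambda\mathbb Z$. Let $d_0,\dots,d_{4m-1}$ be the successive increments of $s(t,\cdot)$ over its subintervals of length $\lambda$. Apply Lemma \ref{bump} with $t_*=t$, time scale $\lambda^{b/a}$ and heights $z_0+(4j+1)\lambda$, $0\le j<m$. Given $\varphi'$, the $d_{4j}$ are independent normal variables of standard deviation $\sigma\lambda^b$. Each exceeds $\sigma\lambda^b/2$ in modulus with probability at least $0.6$. Thus $\sum|d_j|\ge\sigma m\lambda^b/4$, except with probability $\exp(-cm)$.

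On $G$, however, $|\sum d_j|\le\Lambda(4m\lambda)^b\le4m\lambda^b/\Lambda$. So some increment satisfies
\[
d_j\le-\sigma\lambda^b/40<-3\Lambda\ell^b .
\]
By (\ref{G}), $s(t,\cdot)$ cannot recover from this descent within a further height $3\ell$, and $M_t$ is constant there. There are polynomially many pairs $(t_i,z_0)$, and $\lambda+4m\lambda+3\ell\le6m\lambda$. The claim follows.

\emph{Step 2: in many blocks the base is confined.}
Put $\eta=3\Lambda L^a$. Call a block \emph{eligible} if
\[
s(T,0)\le-v,\qquad M_T(1)\ge v,\qquad W_T(0,\eta)<R .
\]
This event belongs to $\mathcal F_T$. By Lemma \ref{width}, w.o.p.\ the last condition fails for at most
$\Lambda+3\Lambda^2n'^{\,1-a}+3n'/\Lambda\le n'/2$
blocks. So on $\Omega_v$, w.o.p.\ at least half of the blocks are eligible.

Let $J=[T+L,T+2L]$ be the second half of a block. On $G$ we have $|s(t,z)-s(T,z)|\le2\Lambda L^a$ for $t\in J$. Hence in an eligible block, for all $t\in J$, we have $s(t,0)<0$, $M_t(1)>w$ and
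\begin{equation}\label{loc}
y^{-\eta}(T)\le y^0(t)\le y^w(t)\le y^\eta(T).
\end{equation}

\emph{Step 3: many levels have many jumps.}
For a step $[t_i,t_{i+1}]\subset J$, let $z_i$ be the least multiple of $\delta^{a/b}$ in $[\ell,1-\ell]$ such that $M_{t_i}$ is constant on $[z_i-\ell,z_i+\ell]$, with a value $u_i\in[w/2,3w/4]$. If there is none, put $u_i=0$. These objects are $\mathcal F_{t_i}$-measurable.

W.o.p.\ $z_i$ exists for all steps of $J$ in all eligible blocks. Indeed, by (\ref{G}), $M_{t_i}$ stays in $[w/2,3w/4]$ over a height $6m\lambda$ above $y^{w/2}(t_i)$. This stretch lies in $[0,1]$ because $M_{t_i}(1)>w$. Step 1 provides a flat interval inside it, whose middle third contains a multiple of $\delta^{a/b}$.

Call the step \emph{stalled} if $z_i$ exists and $|M_{t_{i+1}}(z_i)-u_i|\le\delta^a/\Lambda$. By Lemma \ref{miss}, this has probability at most $C\Lambda^{-1}\log(1/\delta)\le1/8$ given $\mathcal F_{t_i}$. The probability that at least half of the $k$ steps of $J$ stall is thus at most $2^k8^{-k/2}=2^{-k/2}$. So w.o.p.\ this happens in no block.

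Suppose that $z_i$ exists and the step is not stalled.
\begin{itemize}
\item If $u_i<u<M_{t_{i+1}}(z_i)$, then $y^u(t_i)\ge z_i+\ell$ and $y^u(t_{i+1})\le z_i$.
\item If $M_{t_{i+1}}(z_i)<u<u_i$, then $y^u(t_i)\le z_i-\ell$ and $y^u(t_{i+1})\ge z_i$.
\end{itemize}
Since $\delta^a/\Lambda\le w/4$, the levels $u\in[0,w]$ for which $y^u$ changes by at least $\ell$ across this step have measure at least $\delta^a/\Lambda$.

Let $S(u)$ count the steps of $J$ across which $y^u$ changes by at least $\ell$. W.o.p., in every eligible block,
\[
\frac1w\int_0^wS(u)\,du\ge\frac{k\delta^a}{2\Lambda w}=\frac{k^{1-a}L^a}{2\Lambda w}\ge2k^{1-a}.
\]
On the other hand, (\ref{Uu}) applied to $J$ gives w.o.p.
\[
\sup_{0\le u\le w}S(u)\le3\Lambda^2k^{1-a}(1+L^a\ell^{-b})\le\Lambda^{C_1}k^{1-a},\qquad C_1=C_0+3 .
\]
Consequently there is an event $\mathcal E\subset G$ of overwhelming probability on which, in every eligible block, $S(u)\ge k^{1-a}$ for at least a fraction $\Lambda^{-C_1}$ of the levels $u\in[0,w]$.

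\emph{Step 4: passage to the level zero.}
Call a block \emph{ready} if it is eligible and $P(\mathcal E\mid\mathcal F_T)\ge1/2$. By Markov's inequality the second condition fails with probability at most $2P(\mathcal E^c)$. So w.o.p.\ all eligible blocks are ready. Let $\mathcal A$ be the set of fields whose base changes by at least $\ell$ across at least $k^{1-a}$ steps of $J$. The block \emph{succeeds} if $s\in\mathcal A$.

For fixed $z_*\in R\mathbb Z\cap[0,1]$, apply Lemma \ref{bump} with the single bump
\[
g(t,z)=\psi\Big(\frac{t-T-L}{L}\Big)\psi\Big(\frac{z-z_*}{R}\Big).
\]
It vanishes for $t\le T$ and equals $1$ on $J\times[z_*,z_*+2R]$. Its amplitude is $A=\sigma L^a\Lambda^{-3/(2b)}\ge w$. For $0\le u\le w$, replacing $s$ by $s-ug$ thus shifts one standard normal variable by at most $1$. The likelihood ratio of such a shift has second moment less than $4$. The Cauchy--Schwarz inequality given $\varphi'$, followed by Jensen's inequality, yields
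\begin{equation}\label{CM}
P(s-ug\in\mathcal A\mid\mathcal F_T)\le2\,P(s\in\mathcal A\mid\mathcal F_T)^{1/2}.
\end{equation}

We use (\ref{CM}) with $z_*=R\lfloor y^{-\eta}(T)/R\rfloor$, which is $\mathcal F_T$-measurable and takes finitely many values. In an eligible block, on $\mathcal E$, (\ref{loc}) shows that $g(t,\cdot)=1$ on $[y^0(t),y^u(t)]$ for $t\in J$. Below $y^0(t)$ we have $s-ug\le s<0$. So the base of $s-ug$ on $J$ is exactly $y^u$. By Step 3, in a ready block the left side of (\ref{CM}) has average at least $\Lambda^{-C_1}/2$ over $u\in[0,w]$. A ready block therefore succeeds with conditional probability at least
\[
p_0=\Lambda^{-2C_1}/16 .
\]

\emph{Step 5: counting successes.}
Let $n_{\rm r}$ and $n_{\rm s}$ be the numbers of ready and of successful blocks. Readiness is known at the start of a block and success at its end. Successive conditioning and Step 4 give $E\exp(p_0n_{\rm r}/2-n_{\rm s})\le1$. Hence
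\[
P(n_{\rm r}\ge n'/2,\ n_{\rm s}\le p_0n'/8)\le\exp(-p_0n'/8),
\]
and $p_0n'\ge\Lambda$ for small $\alpha$. On $\Omega_v$ we conclude that w.o.p.
\[
\mathcal N(\ell)\ge\frac{p_0n'k^{1-a}}{8}\ge\frac{p_0}{32}\,n\delta^aL^{-a}
\ge\frac{\Lambda^{-2C_1-C_0}}{512}\,n\delta^a\ell^{-b}.
\]
For small $\alpha$ this is (\ref{L}). Proposition \ref{count} and Theorem \ref{main} are proved.

\section{Conclusions}

Taking the lowest saturated level turns a monofractal Gaussian field into a multi-affine and intermittent profile. The plateau of $qH(q)$ is the temporal Hurst exponent $a$ of the humidity. The order at which the plateau begins is the vertical exponent $b$, which is thus encoded in a single time series. Although $qH(q)$ has only two slopes, every intermediate roughness exponent occurs. The spectrum starts at $h(0)=1-a>0$, unlike those of the jump models \cite{mitchell,jaffard}.

Two consequences concern the interpretation of data. First, the relation $qH(q)=qH(1)-K(q)$, familiar from fractionally integrated cascades \cite{sl}, holds here without any cascade. Second, a flattening of $D(q)$ at large $q$ need not be a sampling effect of the kind invoked in \cite{source}. Our bounds fail with probability smaller than any power of $1/N$, so averaging over realizations in $\Omega_v$ leaves the exponents unchanged.

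With the usual identification $\beta=1+2H(2)$, the spectral exponent of the CBHP is $\beta=1+a$. A humidity spectrum of exponent $5/3$ then gives $\beta=4/3$, while the values reported in \cite{source,kitova} range from $1.28$ to $1.49$. The model also requires $D(1)=2-\beta$, and the values $\beta=1.46$ and $D_1=0.905$ of \cite{source} do not satisfy this relation. That record has a flat spectrum at its sampling scale, which our model lacks, so we do not claim to fit it. A direct test would build the singular measure from increments at a lag inside the scaling range.

\end{document}
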